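\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\ep}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\UN}{\mathrm U(N)}
\newcommand{\SUN}{\mathrm{SU}(N)}
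\newcommand{\SON}{\mathrm{SO}(N)}
\newcommand{\SpN}{\mathrm{Sp}(N/2)}
\newcommand{\topic}[1]{\medskip\noindent\textit{#1}\par\nopagebreak\medskip}

\title{Planar Wilson loop expectations,\\ one gluing at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park, Pfeffer, Sheffield and Yu showed that the Wilson loop expectations of
planar Yang-Mills theory are signed averages over random spanning surfaces, for
each of the gauge groups $\UN$, $\SUN$, $\SON$ and $\SpN$.

We derive their theorem from one local identity: each cross term of the
Laplacian glues together two boundary segments of a surface. The argument treats
the four groups and any number of loops at once. It uses no random walk
approximation, index counting or Brauer algebra, and the symplectic sign needs
no proof of its own. A short compactness argument then passes from loops in a
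finite graph to all rectifiable loops.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Yang-Mills theory and sums over surfaces}

Euclidean Yang-Mills theory describes a random connection whose gauge group is a
compact matrix group $G$. On the plane it has a rigorous
construction~\cite{Dri89,Sen97,Lev10}, which assigns a random holonomy
$h(\Gamma)\in G$ to every rectifiable path $\Gamma$. For a collection of loops
$\bG=(\Gamma_1,\dots,\Gamma_n)$, the \emph{Wilson loop expectation} is
\[
 \Phi(\bG)=\E\bigl[\Tr h(\Gamma_1)\cdots\Tr h(\Gamma_n)\bigr].
\]
Gross and Taylor~\cite{GT93} argued that such quantities should be sums over
surfaces, each weighted by the matrix size raised to its Euler characteristic.
Park, Pfeffer, Sheffield and Yu~\cite{PPSY} proved a formula of this kind, in
which the surface is built from a Poisson process. It has since been applied to
lattice gauge theory in all dimensions~\cite{CPS25}. Our purpose is to give it a
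short proof.

\subsection{The main theorem: the surface formula}

The following is Theorem~1.1 of~\cite{PPSY}, with the weights written out for
all four groups.\footnote{Statement and section numbers in citations refer to
the arXiv versions.}

\begin{thm}\label{thm-main}
Let $G$ be $\UN$, $\SUN$, $\SON$ or $\SpN$, and let $\bG$ be a collection of $n$
rectifiable loops in the plane. There are a constant $C>0$ and a random surface
$S$ spanning $\bG$, possibly disconnected, such that
\begin{equation}\label{eqn-main}
 \Phi(\bG)=C\,\E\bigl[\sgn(S)\,N^{-n+\chi(S)-\gamma(S)}\bigr].
\end{equation}
Here $\chi(S)$ is the Euler characteristic of $S$ with its $n$ boundary circles
capped, $\sgn(S)=\pm1$, and $\gamma(S)$ is a non-negative even integer which
vanishes unless $G=\SUN$. Within each family of groups, the law of
$(S,\sgn,\gamma)$ does not depend on $N$.
\end{thm}

For loops in a finite graph, Theorem~\ref{thm-precise} specifies $C$ and $S$,
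and they are the constant and the surface of~\cite{PPSY}. The precise statements
and proofs of that paper are confined to such loops, as is its definition of a
spanning surface, which needs a spanning tree. We treat the remaining
rectifiable loops in Section~\ref{sec-rect}. For these, ``spanning'' means
spanning a nearby collection of inscribed polygons, with thin collars added to
reach $\bG$.

\subsection{Relation to earlier work}

\topic{The original proof.}

The proof in~\cite[Sections 3 and 4]{PPSY} approximates Brownian motion on $G$
by a random walk, expands by Wick's formula, and justifies the limit by a second
moment bound. It then counts the matrix indices that contribute to each term.
For $\SpN$ these terms carry a sign, which is found by following it through the
moves that bring a surface to normal form.

\topic{The route through tensor moments.}

L\'evy~\cite{Lev08} and Dahlqvist~\cite{Dah17} wrote the tensor moments of
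Brownian motion as exponentials in a symmetric group algebra or a Brauer
algebra. As the last remark of~\cite{PPSY} observes, Poisson formulas follow
from this. It is the shortest earlier route we know, and the closest to ours. It
avoids approximation, but it needs the action of Brauer diagrams on tensors, and
a translation from traces of products of diagrams to surfaces. For $\SpN$ the
action involves a sign for every diagram, and its multiplicativity takes a
separate proof~\cite[Section 6]{Dah17}.

\topic{What is borrowed and what is different.}

Lemma~\ref{lem-poisson} is a scalar form of the exponential formula of L\'evy
and Dahlqvist. The trace identities of Lemma~\ref{lem-trace} are known as
``magic formulas''~\cite{Sen08,DHK13,Cha18}. That the Laplacian cuts and joins
traces appears in~\cite{Rai97,Lev08}, and for unitary words in~\cite{Dah16}.
Evaluating Lie algebra contractions by surfaces is classical~\cite{BN95}, as is
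the substitution $N\to-N$ between the orthogonal and symplectic
cases~\cite{Mkr81,MW03,BP09}. The lasso basis and the control of lasso words by
length (Lemmas~\ref{lem-lasso} and~\ref{lem-length}) are taken from
L\'evy~\cite{Lev17}. We include proofs of all these lemmas.

The simplification comes from Lemma~\ref{lem-glue}. We leave group elements on
the boundary of the surface while it is being built, and set them to the
identity only at the end. The formula can then be checked for a single gluing,
which involves at most two boundary circles. No sign or index sum is ever
computed for a whole diagram.

\subsection{Notation}

Throughout, $G\subset\UN$ is a compact connected group with an invariant inner
product on its Lie algebra $\fg$, and $(X_a)$ is an orthonormal basis of $\fg$.
As in~\cite{PPSY}, we assume that $\sum_aX_a^2=\fc\,\Id$ for a scalar $\fc$. The
Laplacian is $\Delta\varphi(g)=\sum_a\frac{d^2}{du^2}\big|_{u=0}\varphi(e^{uX_a}g)$.
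Brownian motion starts at $\Id$ and has generator $\frac12\Delta$. Its density
$p_t$ with respect to Haar measure is invariant under conjugation.

The elements of $\SON$ and $\SpN$ satisfy $g^T\Omega g=\Omega$, where
$\Omega=\Id$ for $\SON$ and
$\Omega=\left(\begin{smallmatrix}0&\Id\\-\Id&0\end{smallmatrix}\right)$ for
$\SpN$, with $N$ even. For the four classical groups the inner product is
$-\kappa\Tr(XY)$, and we use a sign $\theta$, as follows.\footnote{These values
of $\kappa$ give the constants $\fc$ and the covariances used in~\cite{PPSY}.
Changing $\kappa$ only rescales area. The values of $\fc$ follow by putting
$A=\Id$ in~\eqref{eqn-XAX}.}
\begin{center}
\begin{tabular}{ccccc}
\toprule
 & $\UN$ & $\SUN$ & $\SON$ & $\SpN$\\
\midrule
$\kappa$ & $N$ & $N$ & $N/2$ & $N/2$\\
$\theta$ & $1$ & $1$ & $1$ & $-1$\\
$\fc$ & $-1$ & $-1+N^{-2}$ & $-1+N^{-1}$ & $-1-N^{-1}$\\
\bottomrule
\end{tabular}
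\end{center}

\subsection{Background: holonomies and lassos}

A \emph{graph} is a finite connected plane graph with rectifiable edges. A
bounded face $F$ has an area $|F|$ and a boundary walk $\partial F$, which keeps
$F$ on its left. The Yang-Mills holonomy process $h$ turns concatenation of
paths into multiplication and reversal into inversion, and it is defined by two
properties (see~\cite{Lev10} and~\cite[Theorem 4.1]{Lev17}).
\begin{enumerate}
\item[(H1)] The holonomies of the edges of a graph have joint density
$\prod_Fp_{|F|}(h(\partial F))$ with respect to Haar measure, the product being
over bounded faces.
\item[(H2)] If rectifiable paths with fixed endpoints converge uniformly to a
rectifiable path $\Gamma$, and their lengths converge to its length, then their
holonomies converge in probability to $h(\Gamma)$.
\end{enumerate}

Fix a graph $\GG$, a root vertex $o$ and a spanning tree $T$. The edges outside
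$T$ are dual to the edges of a spanning tree of the dual graph, which we root at
the unbounded face. Let $e_F$ be the edge outside $T$ between a bounded face $F$
and its parent, directed with $F$ on its left. The \emph{lasso} $\lambda_F$ goes
along $T$ from $o$ to the start of $e_F$, follows $\partial F$ beginning with
$e_F$, and returns along $T$.

\begin{lem}\label{lem-lasso}
The holonomies $h(\lambda_F)$ are independent, with densities $p_{|F|}$. Every
loop in $\GG$, once joined to $o$ along $T$, is equal in $\pi_1(\GG,o)$ to a
word in the lassos. The word can be chosen so that $\lambda_F^{\pm1}$ occurs as
many times as the loop crosses the dual tree path from $F$ to the unbounded
face.
\end{lem}

\begin{proof}
Let $b_F$ be the edge $e_F$ with both ends joined to $o$ along $T$. A loop is a
product of factors $b_F^{\pm1}$, one for each traversal of an edge outside $T$.
In particular, if $F^1,\dots,F^r$ are the children of $F$ in their order along
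$\partial F$, then
\begin{equation}\label{eqn-triangular}
 \lambda_F=b_F\,b_{F^1}^{-1}\cdots b_{F^r}^{-1}.
\end{equation}
By induction from the leaves, $b_F$ is a product of the lassos of $F$ and of its
descendants, each taken once. This proves the claims about words. If the edge
holonomies are independent and Haar distributed, then so are the $h(b_F)$, and
so are the $h(\lambda_F)$ because~\eqref{eqn-triangular} is triangular. Finally,
the density in (H1) equals $\prod_Fp_{|F|}(h(\lambda_F))$.
\end{proof}

\section{The precise statement, with an example}

Let $\Gamma_1,\dots,\Gamma_n$ be loops in $\GG$, and represent each by any word
in the lassos. Number all letters of these words consecutively by $m=1,\dots,M$,
and write the $m$th letter as $\lambda_{F_m}^{\ep_m}$ with $\ep_m=\pm1$. Put
\[
 \cC=\{(m,m'):m<m',\ F_m=F_{m'}\},\qquad
 \cD=\bigsqcup_{(m,m')\in\cC}F_m,\qquad \cA=\sum_{m=1}^M|F_m|,
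\]
and let $\Lambda$ be the total area of $\cD$.

\subsection{The spanning surfaces}

We first sweep out each bounded face $F$ by paths from the root. By
Carath\'eodory's continuity theorem~\cite[Theorem 2.1]{Pom92}, a conformal map
$\psi$ from the unit disk onto $F$ extends continuously to the circle, where it
traces $\partial F$. Arrange that this walk starts at $\psi(1)$ with the edge
$e_F$. For $s\in[0,1]$, let $\beta_{F,s}$ follow $T$ from $o$ to $\psi(1)$ and
then follow the image of the chord from $1$ to $z(s)$. Here $z(s)$ travels once
around the circle, counterclockwise from $1$, at the pace for which the paths
have swept area $s|F|$ by time $s$. Each $x\in F$ lies on exactly one of these
paths. Its parameter $s(x)$ is uniform on $[0,1]$ when $x$ is uniform on $F$.

\begin{defn}[Reference disk]\label{defn-reference}
Choose a sector of the unit disk for each letter in the word of $\Gamma_i$, in
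counterclockwise order and with gaps between them. Map the radii of sector $m$
to the paths $\beta_{F_m,s}$, $0\le s\le1$, with $s$ increasing counterclockwise
if $\ep_m=1$ and clockwise if $\ep_m=-1$. Across a gap, retract one tree path to
$o$ and then extend the next. (For an empty word, map the disk to $o$.) The unit
circle now traces the word. Surround it by an annulus, mapped into $\GG$ by a
homotopy from the word to $\Gamma_i$. The result is the \emph{reference disk} of
$\Gamma_i$.
\end{defn}

Thus the reference disks have boundary $\bG$. Each letter $m$ contributes one
sheet, mapped homeomorphically onto $F_m$, and everything else is mapped into
$\GG$. A point of $\cD$ consists of a pair $(m,m')$ and a point $x\in F_m$. It
determines two \emph{slits} with the same image in the plane, namely the radial
segments from the center to the copy of $x$ in sector $m$ and in sector $m'$.
The \emph{lower} bank of a slit is the one on the side of smaller $s$.

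\begin{defn}[Spanning surface]\label{defn-spanning}
Let $\Sigma\subset\cD$ be a finite set whose points have distinct values of $s$.
A \emph{spanning surface} $S$ over $\Sigma$ is obtained from the reference disks
by choosing, for each point of $\Sigma$, one of the following operations on its
two slits.
\begin{center}
\begin{tabular}{llc}
\toprule
Operation & Description & Sign\\
\midrule
crossing & cut both, and glue each lower bank to the other upper bank & $-1$\\
fold & cut both, and glue lower to lower and upper to upper & $+1$\\
contraction & leave both uncut & $\ep_m\ep_{m'}$\\
\bottomrule
\end{tabular}
\end{center}
For $\UN$ we allow only the gluing that respects the orientations of the disks.
This is the crossing if $\ep_m=\ep_{m'}$ and the fold otherwise. For $\SUN$ we
allow this gluing and the contraction. For $\SON$ and $\SpN$ we allow the
crossing and the fold. Let $\gamma(S)$ be twice the number of contractions, and
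let $\sgn(S)$ be $\theta^{\chi(S)}$ times the product of the signs of the
operations.
\end{defn}

Glued points have the same image, so $S$ maps continuously to the plane with
boundary $\bG$. To see its topology, cap each reference disk to form a sphere.
Cutting this sphere along $k\ge1$ slits gives a polygon with $k$ sides. Each
side consists of the two banks of a slit, and we direct it from the lower bank
to the upper. A crossing glues two sides with opposite directions, and a fold
glues them with equal directions. Hence $S$, once capped, is a closed surface.

\subsection{The formula}

\begin{thm}\label{thm-precise}
Let $G$ be $\UN$, $\SUN$, $\SON$ or $\SpN$, and let $\Sigma$ be a Poisson
process on $\cD$ with Lebesgue intensity. Then
\begin{equation}\label{eqn-precise}
 \Phi(\bG)=e^{\fc\cA/2+\Lambda}\;
 \E\Bigl[\sum_S\sgn(S)\,N^{-n+\chi(S)-\gamma(S)}\Bigr],
\end{equation}
where the sum is over the allowed choices of operations at the points of
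$\Sigma$.
\end{thm}

\begin{remark}
This is the formula of~\cite[Lemmas 4.17--4.19]{PPSY}. The reference covering
drawn there collapses parts of our disk that are mapped into $\GG$, and so is a
beaded disk. The polygons, and hence the closed surfaces, are the same. Leaving
a slit uncut amounts to contracting its side of the polygon. Points are met in
reverse order along an inverse letter, as in the holonomy expansion
of~\cite[Section 2.2]{PPSY}.

To compare signs, note that the orientation-respecting gluing has sign
$-\ep_m\ep_{m'}$ and the other two operations have sign $\ep_m\ep_{m'}$. So the
signs multiply to $\ep(\Sigma)(-1)^\alpha$, where $\ep(\Sigma)$ is the product
of $\ep_m\ep_{m'}$ over $\Sigma$ and $\alpha$ counts the orientation-respecting
gluings. For $\SpN$ we have $\theta^\chi=(-1)^\mu$, where $\mu$ is the total
non-orientable genus.
\end{remark}

\begin{eg}
Let one loop wind twice around a face of area $t$. Its word is $\lambda^2$, so
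$\cA=2t$ and $\Lambda=t$. For $\UN$, a set of $K$ points gives $K$ crossings,
which glue the opposite sides of a $2K$-gon into an orientable surface of genus
$\lfloor K/2\rfloor$. Therefore
\[
 \Phi=e^{-t}\sum_{K\ge0}\frac{(-t)^K}{K!}N^{1-2\lfloor K/2\rfloor}
 =e^{-t}\Bigl(N\cosh\frac tN-N^2\sinh\frac tN\Bigr).
\]
For $\SON$ and $\SpN$, a single point gives a sphere of weight $-N$ and a
projective plane of weight $\theta$. These weights add up to
$\sum_a\Tr(X_a^2)$.
\end{eg}

\subsection{Outline of the proof}

\topic{Step 1: Expand the heat semigroup.}

Give each letter its own variable. The Laplacians then add up to a constant plus
one cross term for each pair in $\cC$, and the exponential series of this sum is
an average over $\Sigma$.

\topic{Step 2: Read each cross term as a gluing.}

Write the words on the boundaries of $n$ disks. Applying a cross term glues two
boundary segments. At the end all variables are set to the identity, and each
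boundary circle contributes the factor $\theta N$ that corresponds to capping
it.

\section{Proof of the Poisson sum}

In this section $G$ need not be classical. Let $f(g_1,\dots,g_M)$ be the product
of the traces of the $n$ words, with the $m$th letter replaced by $g_m^{\ep_m}$.
On smooth functions on $G^M$, define
\[
 \partial_{m,a}\varphi=\frac d{du}\Big|_{u=0}\varphi(\dots,e^{uX_a}g_m,\dots),
 \qquad D_{(m,m')}=\sum_a\partial_{m,a}\partial_{m',a}.
\]
Thus $\partial_{m,a}$ replaces $g_m$ by $X_ag_m$, and $g_m^{-1}$ by
$-g_m^{-1}X_a$. We write $\mathbf 1=(\Id,\dots,\Id)$.

\begin{lem}\label{lem-poisson}
List the points of $\Sigma$ by increasing $s$, and let
$\pi_1,\dots,\pi_K\in\cC$ be their pairs. Then
\[
 \Phi(\bG)=e^{\fc\cA/2+\Lambda}\,
 \E\bigl[(D_{\pi_K}\cdots D_{\pi_1}f)(\mathbf 1)\bigr].
\]
\end{lem}

\begin{proof}
Let $V$ be the span of the products $\prod_m(g_m^{\ep_m})_{i_mj_m}$ of matrix
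entries. It is finite-dimensional, contains $f$, and is preserved by every
$\partial_{m,a}$. On $V$ we have $\sum_a\partial_{m,a}^2=\fc$. Derivatives in
different variables commute, so on $V$,
\[
 L:=\frac12\sum_F|F|\sum_a\Bigl(\sum_{m:F_m=F}\partial_{m,a}\Bigr)^2
 =\frac{\fc\cA}2+\sum_{\pi\in\cC}t_\pi D_\pi,
 \qquad\text{where } t_{(m,m')}=|F_m|.
\]
Take independent Brownian motions $U^F$ and put $g(t)=(U^{F_m}_{t|F_m|})_{m\le M}$.
The heat equation and the chain rule give
$\frac d{dt}\E[\varphi(g(t))]=\E[(L\varphi)(g(t))]$ for $\varphi\in V$. Hence
$\E[(e^{(1-t)L}f)(g(t))]$ is constant in $t$. By Lemma~\ref{lem-lasso} its value
at $t=1$ is $\Phi(\bG)$, and so
\[
 \Phi(\bG)=(e^Lf)(\mathbf 1)=e^{\fc\cA/2}\sum_{K\ge0}\ \sum_{\pi_1,\dots,\pi_K}
 \frac{t_{\pi_1}\cdots t_{\pi_K}}{K!}\,(D_{\pi_K}\cdots D_{\pi_1}f)(\mathbf 1).
\]
The series converges absolutely because $V$ is finite-dimensional. The values of
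$s$ at the points with pair $\pi$ form a Poisson process of rate $t_\pi$ on
$[0,1]$, independently for different $\pi$. The sequence $(\pi_1,\dots,\pi_K)$
therefore has probability $e^{-\Lambda}t_{\pi_1}\cdots t_{\pi_K}/K!$.
\end{proof}

\begin{remark}
Each $D_{(m,m')}$ inserts two copies of $X_a$ into the traces, multiplies by
$\ep_m\ep_{m'}$, and sums over $a$. A standard Gaussian element $W$ of $\fg$
satisfies $\E[W_{ij}W_{kl}]=\sum_a(X_a)_{ij}(X_a)_{kl}$. So
$(D_{\pi_K}\cdots D_{\pi_1}f)(\mathbf 1)$ is $\ep(\Sigma)$ times the sum of
paired covariances in~\cite[Lemmas 2.1 and 4.17]{PPSY}, and we have also proved
those lemmas for general $G$.
\end{remark}

\section{Proof of the surface sum}

Now let $G$ be one of the four classical groups, and put
\[
 \tau=\theta\Tr,\qquad \nu=\tau(\Id)=\theta N.
\]
In this notation, $\SON$ and $\SpN$ satisfy the same identities.

\subsection{Two trace identities}

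\begin{lem}\label{lem-trace}
For $A,B\in G$,
\begin{align*}
 \sum_a\tau(X_aA)\,\tau(X_aB)&=-\nu^{-1}\tau(AB)+
 \begin{cases}0&\text{for }\UN,\\ N^{-2}\tau(A)\tau(B)&\text{for }\SUN,\\
 \nu^{-1}\tau(A^{-1}B)&\text{for }\SON,\ \SpN,\end{cases}\\
 \sum_a\tau(X_aAX_aB)&=-\nu^{-1}\tau(A)\tau(B)+
 \begin{cases}0&\text{for }\UN,\\ N^{-2}\tau(AB)&\text{for }\SUN,\\
 \nu^{-1}\tau(A^{-1}B)&\text{for }\SON,\ \SpN.\end{cases}
\end{align*}
\end{lem}

\begin{proof}
For any complex $N\times N$ matrix $A$, let $Q(A)$ be $0$, $N^{-1}\Tr(A)\Id$ or
$\Omega^{-1}A^T\Omega$ in the three cases. The matrix $P=\frac\kappa N(A-Q(A))$
lies in $\fg+i\fg$ and satisfies $\Tr(XP)=\Tr(XA)$ for all $X\in\fg$. This is
immediate in the first two cases. In the third it holds because $Q$ is an
involution which preserves traces, reverses products, and has $\fg+i\fg$ as its
$(-1)$-eigenspace. Expanding $P$ in the basis $(X_a)$ gives
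$P=-\kappa\sum_aX_a\Tr(X_aA)$, that is,
\begin{equation}\label{eqn-XTr}
 \sum_aX_a\Tr(X_aA)=-\frac1N\bigl(A-Q(A)\bigr).
\end{equation}
The matrix units satisfy $X_a=\sum_{i,j}\Tr(X_aE_{ji})E_{ij}$. Substitute this
for the second factor $X_a$ in $X_aAX_a$ and use~\eqref{eqn-XTr} to get
\begin{equation}\label{eqn-XAX}
 \sum_aX_aAX_a=-\frac1N\sum_{i,j}\bigl(E_{ji}-Q(E_{ji})\bigr)AE_{ij}
 =-\frac1N\bigl(\Tr(A)\Id-Q'(A)\bigr).
\end{equation}
Here $Q'(A)$ is $0$ in the first case and $A/N$ in the second. In the third,
since $\Omega^T=\theta\Omega$,
\[
 Q'(A)=\Omega^{-1}\sum_{i,j}E_{ij}\,\Omega A\,E_{ij}=\Omega^{-1}(\Omega A)^T=\theta Q(A),
\]
and $Q(A)=A^{-1}$ for $A\in G$. Now multiply~\eqref{eqn-XTr} by $B$
and~\eqref{eqn-XAX} by $\theta B$, and take traces.
\end{proof}

\subsection{The gluing identity}

\begin{defn}
A \emph{marked surface} is a compact surface $R$ with disjoint, directed, open
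arcs $I_1,\dots,I_M$ in its boundary. For $\UN$ and $\SUN$ we require that $R$
be oriented, and that $I_m$ follow the boundary orientation exactly when
$\ep_m=1$. Travel around a boundary circle and read $g_m$ on passing along
$I_m$, or $g_m^{-1}$ on passing against it. The product is the \emph{word} of
that circle, and the empty word is $\Id$. Define
\[
 Z_R(g_1,\dots,g_M)=\nu^{\chi(R)}\prod_{\text{boundary circles}}\tau(\text{word}),
\]
where $\chi(R)$ is the Euler characteristic of $R$ itself, without caps. For
$\UN$ and $\SUN$ we read along the boundary orientation. For $\SON$ and $\SpN$
either direction may be used, because $\Tr g^{-1}=\Tr g$.
\end{defn}

Given $\pi=(m,m')\in\cC$, choose closed segments $J\subset I_m$ and
$J'\subset I_{m'}$, and shorten these two arcs to the parts that come after the
segments. For an operation $r$, define $R^r$ and a weight $w(r)$ as follows. A
crossing glues $J$ to $J'$ with the directions of the arcs opposite, and has
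weight $-1$. A fold glues them with the directions equal, and has weight $1$. A
contraction glues nothing, and has weight $\ep_m\ep_{m'}N^{-2}$.

\begin{lem}\label{lem-glue}
For each allowed operation $r$, the surface $R^r$ is a marked surface, and
\[
 D_\pi Z_R=\sum_{r\text{ allowed}}w(r)\,Z_{R^r}.
\]
\end{lem}

\begin{proof}
Fix the directions in which the boundary circles of $R$ are read. Let $\sigma=1$
if both or neither of $I_m,I_{m'}$ follow the reading direction, and $\sigma=-1$
otherwise. Then $D_\pi$ inserts $X_a$ into the words at the positions of $J$ and
$J'$, multiplies by $\sigma$, and sums over $a$.

Let $R^-$ and $R^+$ be obtained by gluing $J$ to $J'$ with their \emph{reading}
directions opposite and equal, respectively. Both have Euler characteristic
$\chi(R)-1$. Removing $J$ and $J'$ from the circle or circles that contain them
leaves two intervals. Let $A$ be the word on the interval that follows $J$ in
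the reading direction, and $B$ the word on the one that follows $J'$. Joining up
the ends of these intervals gives the following boundary circles. All other
circles are unchanged.
\begin{center}
\begin{tabular}{lll}
\toprule
In $R$ & In $R^-$ & In $R^+$\\
\midrule
two circles, $JA$ and $J'B$ & one circle, $AB$ & one circle, $A^{-1}B$\\
one circle, $JAJ'B$ & two circles, $A$ and $B$ & one circle, $A^{-1}B$\\
\bottomrule
\end{tabular}
\end{center}
The two rows match the two identities of Lemma~\ref{lem-trace}, with the factor
$\nu^{-1}$ accounting for the drop in $\chi$. Hence
\[
 D_\pi Z_R=-\sigma Z_{R^-}+
 \begin{cases}0&\text{for }\UN,\\ \sigma N^{-2}Z_R&\text{for }\SUN,\\
 \sigma Z_{R^+}&\text{for }\SON,\ \SpN.\end{cases}
\]
If $\sigma=1$, then $R^-$ is the crossing and $R^+$ is the fold. If $\sigma=-1$,
it is the other way around. In both cases a crossing has coefficient $-1$ and a
fold has coefficient $1$. For $\UN$ and $\SUN$ we have $\sigma=\ep_m\ep_{m'}$.
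So $R^-$ is the allowed gluing, and it inherits the orientation of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-precise}]
Let $R_0$ consist of $n$ disks, marked so that their boundaries spell the $n$
words. Then $Z_{R_0}=\nu^n\theta^nf=N^nf$. Apply Lemma~\ref{lem-glue} to
$\pi_1,\dots,\pi_K$ in turn, and evaluate at $\mathbf 1$, where each boundary
circle contributes $\nu$. This gives
\begin{equation}\label{eqn-iterate}
 (D_{\pi_K}\cdots D_{\pi_1}f)(\mathbf 1)
 =N^{-n}\sum_{r_1,\dots,r_K}w(r_1)\cdots w(r_K)\,\nu^{\chi(R)+b(R)},
\end{equation}
where $R$ is the result of the allowed operations $r_1,\dots,r_K$ and $b(R)$ is
its number of boundary circles.

Let $S$ be the spanning surface given by the same operations. Along each arc of
$R_0$, the segments were used in order of increasing $s$. So the glued segments
around each disk of $R_0$ have the same cyclic order and directions as the sides
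of the corresponding polygon of $S$, and they are glued in the same way. Shrink
each boundary interval between consecutive glued segments to a point, or the
whole boundary if a disk has no glued segment. This turns $R$ into the capped
surface $S$, and it does so by shrinking each boundary circle of $R$ to a point.
Therefore $\chi(S)=\chi(R)+b(R)$, and the term of~\eqref{eqn-iterate} belonging
to $S$ is $\sgn(S)N^{-n+\chi(S)-\gamma(S)}$. Lemma~\ref{lem-poisson} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for loops in a graph]
Let $q$ be the number of allowed operations at a point, so that $q=1$ for $\UN$
and $q=2$ otherwise. Build $S$ from a Poisson process on $\cD$ of intensity $q$,
choosing the operations uniformly and independently. The law of this process has
density $e^{-(q-1)\Lambda}q^{|\Sigma|}$ with respect to the law of $\Sigma$, and
each choice of operations has probability $q^{-|\Sigma|}$.
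Thus~\eqref{eqn-precise} becomes~\eqref{eqn-main}, with
\begin{equation}\label{eqn-C}
 C=e^{\fc\cA/2+q\Lambda}.\qedhere
\end{equation}
\end{proof}

\section{Extension to all rectifiable loops}\label{sec-rect}

A rectifiable loop may cut the plane into infinitely many regions. We
approximate it by polygons, and use the following bound to keep the surfaces
from growing more and more complicated.

\begin{lem}\label{lem-length}
For polygonal loops of total length at most $\ell$, the graph, the tree and the
words can be chosen so that $\cA+2\Lambda\le\ell^2$.
\end{lem}

\begin{proof}
Take a graph with straight edges that contains the loops. Give each dual edge a
weight equal to the number of times the loops cross it, which may be zero. In
the dual graph choose a tree of shortest paths to the unbounded face, and let
$T$ be the spanning tree formed by the edges it does not cross. With the words
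of Lemma~\ref{lem-lasso}, the total number $M_F$ of letters $\lambda_F^{\pm1}$
is the weighted distance from $F$ to the unbounded face.

Let $u(x)$ and $v(y)$ count the crossings by the loops of the vertical line at
$x$ and of the horizontal line at $y$. Each function has integral at most
$\ell$. For almost every $(x,y)\in F$ both lines avoid the vertices, so each
gives a dual path from $F$ to the unbounded face. Hence $M_F^2\le u(x)v(y)$
almost everywhere on $F$, and
\[
 \cA+2\Lambda=\sum_F|F|\Bigl(M_F+2\binom{M_F}2\Bigr)=\sum_F|F|M_F^2
 \le\iint u(x)v(y)\,dx\,dy\le\ell^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for the remaining loops]
Let $\bG$ have total length $\ell$, and let $\bG^k$ be inscribed polygons with
the same base points and with mesh tending to zero. They converge uniformly and
in length, and their total length is at most $\ell$. By (H2) and bounded
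convergence, $\Phi(\bG^k)\to\Phi(\bG)$.

Let $S_k$ be the random surface constructed above for $\bG^k$, with the choices
of Lemma~\ref{lem-length}. By the \emph{type} of a surface we mean its
homeomorphism class together with $\sgn$ and $\gamma$. The number of Poisson
points used in $S_k$ has mean $q\Lambda_k\le\ell^2$, and a bounded number of
points can produce only finitely many types. So the laws of the types form a
tight family on a countable set. Pass to a subsequence along which these laws
converge in total variation and the bounded sequences $\cA_k$ and $\Lambda_k$
converge. None of these choices involves $N$.

The constants~\eqref{eqn-C} now converge to some $C>0$. A capped surface has at
most $n$ components, so $\chi\le2n$, and the integrand in~\eqref{eqn-main} is a
function of the type bounded by $N^n$ in absolute value.
Hence~\eqref{eqn-main} holds for $\bG$ with the limiting law of the type.

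Each type with positive limiting mass is the type of a surface spanning $\bG^k$
for all large $k$ in the subsequence. Choose one such surface for each type, and
attach collars mapped by the straight-line homotopy from $\bG^k$ to $\bG$. This
preserves the type and makes the boundary equal to $\bG$. By taking $k$ large,
we can keep the collars as close to $\bG$ as we wish.
\end{proof}

\section{An open question}

The law found in Section~\ref{sec-rect} is a subsequential limit, and we do not
claim that it is unique.

\begin{ques}
For an arbitrary rectifiable loop, can the surface be built directly from one
reference disk and a Poisson process on its possibly infinitely many sheets?
Lemma~\ref{lem-length} suggests that this process should still have only
finitely many points.
\end{ques}

\end{document}
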